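# Relative exponentiability without fullness, and when the Beck–Chevalley condition is automatic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua proved that a map in a preclan satisfies the Beck–Chevalley condition at all of its pullbacks exactly when its presheaf pushforward preserves display maps. We extend this to arbitrary comprehension categories, a case he left open. We then sharpen it in his principal example, opfibrations in Cat. Pullback of opfibrations along a functor has a right adjoint if and only if the functor is a Conduché functor and a Street fibration. Consequently, for an isofibration, the bare existence of this adjoint implies the Beck–Chevalley condition at every pullback. Finally, the exponentiability structures on a functor relative to split opfibrations correspond bijectively to its splittings as a fibration.

## 1. Introduction

### Previous results

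A *preclan* $(\mathcal C,\mathcal R)$ is a category with a class of maps that contains the isomorphisms and is closed under composition, and whose pullbacks exist and lie in $\mathcal R$. It is a *clan* if $\mathcal C$ has a terminal object $1$ and every map to $1$ lies in $\mathcal R$. Write $\mathcal R(X)\subseteq\mathcal C/X$ for the **full** subcategory on the $\mathcal R$-maps. Write $\widehat{\mathcal R}$ for the class of maps of presheaves whose pullbacks to representables are $\mathcal R$-maps.

The *Beck–Chevalley condition (BC) holds at* $f:Y\to X$ if two things hold. First, for each pullback $f':Y'\to X'$ of $f$, the functor $f'^*:\mathcal R(X')\to\mathcal R(Y')$ has a right adjoint $f'_*$. Second, the base-change map from $f_*$ to $f'_*$ is invertible.

**Theorem (Hua [H, Theorem 1.3.1]).** *Let $f$ be a map in a preclan, all of whose pullbacks exist. Then BC holds at every pullback of $f$ if and only if $\Pi_f:\widehat{\mathcal C}/Y\to\widehat{\mathcal C}/X$ preserves $\widehat{\mathcal R}$-maps.*

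Such an $f$ is called *$\mathcal R$-exponentiable*. The theorem builds on work of Streicher [S1]. In a general preclan none of the following implications reverses [H, Remark 1.3.5]:

$$\mathcal R\text{-exponentiable}\ \Rightarrow\ \text{BC at }f\text{ and }f_*\text{ preserves }\mathcal R\text{-maps}\ \Rightarrow\ \text{BC at }f\ \Rightarrow\ f_*\text{ exists}.\tag{1}$$

Hua leaves the extension to non-full comprehension categories to future work. He notes that his theory does not capture split opfibrations with their structure-preserving morphisms [H, Remarks 2.2.2 and 5.1.15]. Structured pushforwards have been treated for maps defined by lifting operations [GS, WB]. Pullback-square descriptions of function types whose domain is a display map appear in [Aw] and, without fullness, in [CE].

In Cat it is known that pushforward along a fibration preserves opfibrations, and likewise in the split case [L, Corollary 3.2.2.12; CN; H, Proposition 5.1.14]. The closest converse I know is the ∞-categorical criterion of Anel and Weinberger [AW]. It says that the "strictly proper" maps for cocartesian fibrations are the exponentiable functors such that pullback along every base change preserves fully faithful left adjoints. Exponentiability and stability under base change are part of the hypothesis there.

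### New results

**Theorem A.** *For any comprehension category over $\mathcal C$ and any map $f$ of presheaves on $\mathcal C$, there are canonical bijections between:*

1. *BC structures on $f$;*
2. *liftings of $\Pi_f$ to structured maps and their morphisms;*
3. *pullback squares from $P_fu$ to $u$, where $u$ is the generic structured map and $P_f$ is the polynomial functor of $f$.*

These terms are defined in §2. The theorem assumes neither fullness, faithfulness, closure under composition, nor the existence of pullbacks of $f$ in $\mathcal C$. It does not use the axiom of choice. Corollary 3 recovers Hua's theorem and shows that the first implication in (1) reverses in every clan.

Let $\mathsf{Op}$ be the clan of Grothendieck opfibrations in Cat.

**Theorem B.** *Let $f:Y\to X$ be any functor between small categories.*

**(I)** *The functor $f^*:\mathsf{Op}(X)\to\mathsf{Op}(Y)$ has a right adjoint if and only if $f$ is a Conduché functor and a Street fibration.*

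**(II)** *The following are equivalent:*

- (a) *$f$ is $\mathsf{Op}$-exponentiable;*
- (b) *BC holds at $f$ alone;*
- (c) *$f$ is an isofibration and $f^*:\mathsf{Op}(X)\to\mathsf{Op}(Y)$ has a right adjoint;*
- (d) *$f$ is a Grothendieck fibration.*

So for opfibrations the first two implications in (1) always reverse, and the third reverses for isofibrations. The main work is the "only if" in (I), where neither exponentiability nor any base-change condition is assumed.

Let $\mathcal O$ be the non-full comprehension category over Cat consisting of split opfibrations and the commutative squares that preserve chosen lifts.

**Theorem C.** *For any functor $f:Y\to X$, isomorphism classes of BC structures on $f$ relative to $\mathcal O$ correspond bijectively to splittings of $f$ as a fibration. A functor over $X$ between split fibrations preserves their splittings if and only if all the restriction functors it induces between pushforwards, over all base changes, preserve splittings.*

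Theorems B and C dualise. Thus fibrations and opfibrations determine each other by exponentiability, and so do their split versions together with their morphisms.

## 2. Arbitrary comprehension categories

Presheaves take values in a universe in which our categories are small. We identify $\mathcal C$ with the representables. Write $\Gamma(g)$ for the set of sections of a map $g$.

For $f:Y\to X$ in $\widehat{\mathcal C}$ and $x:c\to X$ with $c\in\mathcal C$, let $f_x:Y_x\to c$ be the pullback of $f$. The polynomial functor $P_fW=\Pi_f(Y\times W)$ is given by

$$(P_fW)(c)=\{(x:c\to X,\ k:Y_x\to W)\}.$$

It preserves pullbacks, so it acts on presheaves of categories. For $g:W'\to W$, the formula shows that

$$\text{the pullback of }P_fg\text{ along }(x,k)\text{ is }\Pi_{f_x}(k^*W')\to c.\tag{2}$$

A *comprehension category* [J] is a fibration $p:\mathcal E\to\mathcal C$ with a functor $\chi:\mathcal E\to\mathcal C^{\to}$ such that $\mathrm{cod}\circ\chi=p$ and $\chi$ sends cartesian arrows to pullback squares.

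For a presheaf $Z$, let $\mathcal E[Z]$ be the category of cartesian functors $\int Z\to\mathcal E$ over $\mathcal C$ and vertical transformations. It is strictly functorial in $Z$. Put $U(c)=\mathcal E[c]$. Then $U$ is a presheaf of categories, with objects $U_0$ and arrows $U_1$. This is the classical Giraud–Bénabou splitting [S2, §3].

**Lemma 1.** *For a presheaf of categories $D$, cartesian functors $\int D\to\mathcal E$ over $\mathcal C$ correspond bijectively to maps $D\to U$, naturally in $D$ and $\mathcal E$. The objects and arrows of $\mathcal E[Z]$ are the maps $Z\to U_0$ and $Z\to U_1$.*

*Proof.* A cartesian functor $G$ gives the map $d\mapsto(g\mapsto G(g^*d))$. A map $H$ gives the cartesian functor $d\mapsto H(d)(\mathrm{id})$. These are inverse because $H(g^*d)(\mathrm{id})=H(d)(g)$. The same formulas apply to transformations. ∎

Let $\mathcal E^\bullet$ have objects $(A,t)$ with $t\in\Gamma(\chi A)$. Its arrows are the arrows of $\mathcal E$ that commute with the sections. It is a fibration over $\mathcal C$, whose cartesian arrows are those that are cartesian in $\mathcal E$. Splitting it gives a map

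$$u:U^\bullet\to U.$$

At each $c$ this is a discrete opfibration, with fibre $\Gamma(\chi A(\mathrm{id}_c))$ over $A$. Indeed, a section over $c$ determines its pullbacks, and vertical arrows act on sections by composition.

For $A\in\mathcal E[Z]$, let $Z.A\to Z$ be the pullback of $u_0:U_0^\bullet\to U_0$ along $A$. This is functorial in $A$. When $Z=c$, it is $\chi A(\mathrm{id}_c)$.

Finally, let $\mathcal E^f=\int P_fU$. Its fibre over $c$ is $\coprod_{x:c\to X}\mathcal E[Y_x]$.

**Definition 2.** The structures in Theorem A are as follows.

1. A *BC structure* is a cartesian functor $\Pi:\mathcal E^f\to\mathcal E$ over $\mathcal C$, together with bijections
$$\lambda_{x,A}:\Gamma(Y_x.A\to Y_x)\cong\Gamma(\chi\Pi(x,A))$$
that commute with reindexing and with vertical arrows. An isomorphism of BC structures is a vertical natural isomorphism commuting with $\lambda$.

2. A *lifting of $\Pi_f$* consists of functors $F_B:\mathcal E[B]\to\mathcal E[\Pi_fB]$, natural in $B\in\widehat{\mathcal C}/Y$, together with isomorphisms
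$$\theta_{B,A}:\Pi_f(B.A)\cong(\Pi_fB).(F_BA)$$
over $\Pi_fB$. These must commute with reindexing in $B$ and with arrows of $\mathcal E[B]$.

3. A *pullback square from $P_fu$ to $u$* is a pair of maps of presheaves of categories $\Phi:P_fU\to U$ and $\Phi^\bullet:P_fU^\bullet\to U^\bullet$ that forms a pullback with $P_fu$ and $u$.

In the first structure, the requirement that $\Pi$ be cartesian is the Beck–Chevalley condition at every pullback of $f$.

*Proof of Theorem A.* **1 ↔ 3.** The objects of $\int P_fU^\bullet$ over $(x,A)$ are the sections of $Y_x.A\to Y_x$. So a compatible family of functions $\lambda$ is exactly a cartesian functor $\int P_fU^\bullet\to\mathcal E^\bullet$ lying over $\Pi$. By Lemma 1, such pairs $(\Pi,\lambda)$ correspond to commutative squares $(\Phi,\Phi^\bullet)$.

Both $u$ and $P_fu$ are discrete opfibrations at each $c$. Hence the square is a pullback exactly when it is bijective on fibres. The maps on fibres are the $\lambda_{x,A}$.

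**2 ↔ 3.** As functors of $B\in\widehat{\mathcal C}/Y$, the objects, arrows and composable pairs of $\mathcal E[B]$ are represented by $Y\times U_0$, $Y\times U_1$ and $Y\times(U_1\times_{U_0}U_1)$. By Yoneda, a natural family $F_B$ is therefore exactly a map $\Phi:P_fU\to U$ of presheaves of categories. If $\bar A:B\to Y\times U_0$ classifies $A$, then $F_BA=\Phi_0\circ\Pi_f\bar A$.

The map $B.A\to B$ is the pullback of $Y\times u_0$ along $\bar A$, and $\Pi_f$ preserves pullbacks. So the domain and codomain of $\theta_{B,A}$ are the pullbacks along $\Pi_f\bar A$ of $P_fU_0^\bullet$ and $\Phi_0^*U_0^\bullet$. The families $\theta_{B,A}$ compatible with reindexing are thus exactly the families of pullbacks of a single isomorphism

$$\theta:P_fU_0^\bullet\cong\Phi_0^*U_0^\bullet\quad\text{over }P_fU_0.$$

Every arrow of every $\mathcal E[B]$ is a reindexing of the generic arrow over $Y\times U_1$. So compatibility with arrows says exactly that $\theta$ commutes with the actions of $P_fU_1$. Such a $\theta$ is an isomorphism of discrete opfibrations $P_fU^\bullet\cong\Phi^*U^\bullet$, which is the same as a pullback square over $\Phi$. ∎

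From now on we use the axiom of choice freely.

We need an observation of Streicher [S1, Theorem 1.28]; see also [H, Proposition 1.2.5]. Suppose $f$ has all pullbacks in a preclan and BC holds at $f$. Then

$$f_*A\text{ represents }\Pi_fA\text{ for every }A\in\mathcal R(Y).\tag{3}$$

Indeed, writing $A_x$ for the pullback of $A$ to $Y_x$, the counit induces bijections

$$\mathrm{Hom}_X(c,f_*A)=\Gamma(x^*f_*A)\cong\Gamma((f_x)_*A_x)\cong\Gamma(A_x)=\mathrm{Hom}_Y(Y_x,A).$$

**Corollary 3.** *For any map $f$ in a preclan, the following are equivalent:*

- (i) *each $\Pi_{f_x}$ sends $\widehat{\mathcal R}$-maps with codomain $Y_x$ to $\mathcal R$-maps with codomain $c$;*
- (ii) *$\Pi_f$ preserves $\widehat{\mathcal R}$-maps.*

*If $f$ has all pullbacks, they are equivalent to:*

- (iii) *BC holds at every pullback of $f$.*

*If moreover the preclan is a clan, they are equivalent to:*

- (iv) *BC holds at $f$, and $f_*:\mathcal R(Y)\to\mathcal R(X)$ preserves $\mathcal R$-maps.*

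*Proof.* Let $\mathcal E\subseteq\mathcal C^\to$ be the full subcategory on $\mathcal R$. Up to isomorphism, the $\widehat{\mathcal R}$-maps are the maps $Z.A\to Z$. Assume (i) and choose representing objects. Since $\chi$ is fully faithful, they form a BC structure, and Theorem A gives (ii). Conversely, (ii) gives (i) by (2).

Suppose $f$ has all pullbacks. Then (iii) gives (i) by (3). Condition (i) gives (iii) by restricting the adjunctions and base-change isomorphisms of $\widehat{\mathcal C}$.

Conditions (ii) and (iii) give (iv) by (3). Conversely, assume (iv) in a clan, and let $g:W'\to Y_x$ be an $\mathcal R$-map. Then $Y\times g$ is an $\mathcal R$-map between objects of $\mathcal R(Y)$. By (3) and (iv), $P_fg=f_*(Y\times g)$ is an $\mathcal R$-map. Now (2), with $k=\mathrm{id}$, gives (i). ∎

**Example 4.** If some pullbacks of $f$ are missing, BC at those that exist does not imply (ii). Take the poset $0<a,b<Y,Z<X$, with $a,b$ incomparable and $Y,Z$ incomparable. Let $\mathcal R$ consist of the identities and the maps out of $0$.

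The existing pullbacks of $f:Y\to X$ are $f$ and identities. BC holds at all of them, with $f_*0=0$ and $f_*Y=X$. However, $\Pi_f$ sends the $\widehat{\mathcal R}$-map ${\downarrow}a\subseteq{\downarrow}a\cup{\downarrow}b$ to $a\to Z$, which is not in $\mathcal R$.

## 3. Preliminaries on Cat

A functor $f:Y\to X$ is a *Street fibration* if, for every $b:x\to fy$, there are an $f$-cartesian arrow $\kappa:y'\to y$ and an isomorphism $i:x\to fy'$ with $f(\kappa)i=b$. Grothendieck fibrations are exactly the Street fibrations that are isofibrations: one composes $\kappa$ with a lift of $i$.

The functor $f$ is *Conduché* if, whenever $f\varphi=ba$, the category of factorisations of $\varphi$ over $(a,b)$ is nonempty and connected. The arrows of this category are the compatible vertical maps between middle objects. By Giraud [G] and Conduché [C], these are exactly the functors for which $f^*:\mathrm{Cat}/X\to\mathrm{Cat}/Y$ has a right adjoint. They include the Grothendieck fibrations.

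As in §2, $Y_x$ is the fibre over an object $x$, and $Y_u=[1]\times_XY$ for an arrow $u$ of $X$. Suppose $\Pi_fA$ is representable. Its objects over $x$ are the sections of $A$ over $Y_x$, and its arrows over $u$ are the sections over $Y_u$. Testing against $[2]\to X$ shows that composition satisfies

$$(\tau\sigma)(\psi\varphi)=\tau(\psi)\,\sigma(\varphi).\tag{4}$$

The next lemma is the known sufficiency result, in the explicit form we need.

**Lemma 5.** *Let $f$ be a cloven fibration and $A\to Y$ a cloven opfibration. Given $u:x\to x'$ and $s\in(\Pi_fA)_x$, there is a unique arrow $\sigma$ over $u$ with source $s$ such that*

$$\sigma\text{ sends chosen cartesian arrows over }u\text{ to chosen opcartesian arrows}.\tag{$*$}$$

*This arrow is opcartesian. If both cleavages are splittings, these arrows form a splitting of $\Pi_fA$.*

*Proof.* Write $\bar u_y:u^*y\to y$ for the chosen cartesian arrows. Condition $(*)$ determines $\sigma(\bar u_y)$ and its target $s'(y)$. Every arrow over $u$ is uniquely $\bar u_yk$ with $k$ vertical, and it must go to $\sigma(\bar u_y)s(k)$. For $m:y\to y'$ in $Y_{x'}$, the arrow $s'(m)$ must be the unique arrow over $m$ with $s'(m)\sigma(\bar u_y)=\sigma(m\bar u_y)$. These formulas define a section over $Y_u$.

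Let $\rho:s\to t$ lie over $vu$. By (4), an arrow $\tau$ over $v$ with $\tau\sigma=\rho$ must satisfy
$$\tau(\psi)\sigma(\bar u_y)=\rho(\psi\bar u_y)$$
for each $\psi:y\to y''$ over $v$. Since $\sigma(\bar u_y)$ is opcartesian, this equation has a unique solution $\tau(\psi)$ over $\psi$. Uniqueness makes $\tau$ compatible with vertical arrows on both sides. Every arrow over $vu$ has the form $\psi\bar u_yk$, so $\tau\sigma=\rho$.

In the split case, identities satisfy $(*)$. By (4), so do composites of arrows satisfying $(*)$. ∎

## 4. What a bare right adjoint forces

We prove more than Theorem B needs. Let $\mathcal R$ be any pullback-stable class of opfibrations containing those that admit a splitting. This covers both $\mathsf{Op}$ and the class used in [H, Chapter 5].

**Proposition 6.** *If $f^*:\mathcal R(X)\to\mathcal R(Y)$ has a right adjoint, then $f$ is a Conduché functor and a Street fibration.*

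*Proof.* We use the adjoint only on constant families. For a small category $K$, put $Q_K=f_*(Y\times K)$. This is an opfibration over $X$, with an evaluation functor $\mathrm{ev}:f^*Q_K\to K$. For each split opfibration $E\to X$, evaluation gives an isomorphism of categories

$$\mathrm{Fun}_X(E,Q_K)\cong\mathrm{Fun}(f^*E,K).\tag{5}$$

It is bijective on objects by the adjunction, and on arrows by the adjunction at $E\times[1]$. It is natural in $K$ and in arbitrary functors $E'\to E$ over $X$. Write $\widehat H$ for the transpose of $H$.

**Step 1. Every arrow $\varphi$ over a composite $ba$ factors over $(a,b)$.**

The pair $(a,b)$ defines a functor $g:[2]\to X$. Let $E=g{\downarrow}X$, a split opfibration over $X$. The objects $e_i=(i,\mathrm{id})$ span a full copy $e_0\xrightarrow{\alpha}e_1\xrightarrow{\beta}e_2$ of $[2]$ lying over $(a,b)$.

Let $I$ be the set of arrows of $f^*E$ that factor through an object over $e_1$. It is closed under composition with arbitrary arrows on either side. Let $G$ be $\mathbb Z/2$, viewed as a one-object category. Identifying $(\psi,0)$ with $(\psi,1)$ exactly when $\psi\in I$ is then a congruence on $f^*E\times G$. Let $q:f^*(E\times G)\to K$ be the quotient.

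Let $n:\mathrm{ob}\,E\to\mathbb Z/2$ be the indicator function of $e_1$. Define functors $s_0,s_1:E\to E\times G$ on an arrow $k:e\to e'$ by

$$s_0(k)=(k,0),\qquad s_1(k)=(k,\ n(e)+n(e')).$$

They differ only on arrows with an endpoint at $e_1$. Hence $q\circ f^*s_0=q\circ f^*s_1$, and (5) gives $\widehat qs_0=\widehat qs_1$. In particular $\widehat q(\alpha,0)=\widehat q(\alpha,1)$. Composing with $\widehat q(\beta,0)$ gives $\widehat q(\beta\alpha,0)=\widehat q(\beta\alpha,1)$.

Evaluating at $\varphi$ shows that $(\beta\alpha,\varphi)\in I$. Since the copy of $[2]$ is full, the resulting factorisation lies over $(a,b)$.

Applying Step 1 to identity arrows gives the following fact.

> **(R)** If $i:x\to fy$ is invertible, there are $\bar y\in Y_x$, an arrow $m:y\to\bar y$ over $i^{-1}$ and an arrow $q:\bar y\to y$ over $i$ with $qm=\mathrm{id}$.

**Step 2. A candidate coreflection.**

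Fix $x$. Let $L=x{\downarrow}X$, with initial object $o=\mathrm{id}_x$. Let $D=f^*L=x{\downarrow}f$, and let $D_0\cong Y_x$ be its full subcategory over $o$. Define a functor

$$[-]:\mathrm{Fun}(D,K)\to(Q_K)_x,\qquad[H]=\widehat H(o).$$

Call $H$ *free* if $\widehat H$ sends every arrow of $L$ to an opcartesian arrow. We use three facts.

- **(F1)** For $G:K\to K'$ we have $[GH]=Q_G[H]$, and likewise for transformations. This is naturality of (5).
- **(F2)** If $[\theta]$ is an identity, then $\theta_d$ is an identity for every $d\in D_0$. Indeed, $\theta_d=\mathrm{ev}([\theta],\mathrm{id}_d)$.
- **(F3)** Every object of $(Q_K)_x$ is $[H]$ for some free $H$. If $H$ is free, then $\mathrm{Nat}(H,H')\to(Q_K)_x([H],[H'])$ is bijective for every $H'$.

For (F3), choose opcartesian lifts of the arrows $o\to w$, taking the identity when $w=o$. Their universal property extends them to a section over $L$, whose arrows are all opcartesian by cancellation. The same property extends any component at $o$ to a unique transformation.

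Choose a free $r:D\to D$ with $[r]=[\mathrm{id}_D]$. Let $\varepsilon:r\Rightarrow\mathrm{id}_D$ be the transformation with $[\varepsilon]=\mathrm{id}$. By (F2), $rd=d$ and $\varepsilon_d=\mathrm{id}$ for $d\in D_0$.

**Step 3. Every $\varepsilon_d$ factors through an object of $D_0$.**

A *cosieve* on $w\in L$ is a set of arrows out of $w$ closed under postcomposition. Let $\Omega$ have as objects the pairs $(w,S)$ with $S$ a cosieve on $w$. An arrow $(w,S)\to(w',S')$ is an arrow $g:w\to w'$ with $S'g\subseteq S$. The projection $\Omega\to L$ is a split opfibration, with $g_!S=\{h:hg\in S\}$. Hence so is $\Omega\to X$.

Let $T_w$ be the cosieve of all arrows out of $w$, and $J_w$ the cosieve of those that factor through $o$. These define sections $T,J:L\to\Omega$, and

$$T(o)=J(o).$$

Let $Z\subseteq\Omega\times_L\Omega$ be the full subcategory of triples $(w,S_1,S_2)$ in which **at least one** $S_i$ equals $J_w$. Define $j_1,j_2:\Omega\to Z$ over $L$ by

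$$j_1(w,S)=(w,S,J_w),\qquad j_2(w,S)=(w,J_w,S).$$

Then $j_1J=j_2J$. Put $K=f^*Z$, with its projection $G:K\to D$. The functors $H_i=f^*(j_iT):D\to K$ satisfy $GH_i=\mathrm{id}_D$.

Let $m_i:\Omega\to Q_K$ be the transpose of $f^*j_i$. Then $\widehat H_i=m_iT$ and $m_1J=m_2J$. Therefore

$$[H_1]=m_1T(o)=m_1J(o)=m_2J(o)=m_2T(o)=[H_2].$$

By (F3), there are a single free $H:D\to K$ and transformations $\theta_i:H\Rightarrow H_i$ with $[\theta_i]=\mathrm{id}$. By (F1), $[GH]=[\mathrm{id}_D]$. So there is $\nu:r\Rightarrow GH$ with $[\nu]=\mathrm{id}$. Uniqueness in (F3) gives

$$\varepsilon=G\theta_i\circ\nu\qquad\text{for both }i=1,2.$$

Fix $d\in D$, and let $(w,S_1,S_2)$ be the image of $H(d)$ in $Z$. Choose $i$ with $S_i=J_w$. The arrow $(\theta_i)_d$ lies over some $g:w\to w'$ in $L$, and its $i$-th coordinate gives $T_{w'}g\subseteq J_w$. Thus $g$ factors through $o$. By Step 1, $G(\theta_i)_d$ factors through an object of $D_0$. Hence so does $\varepsilon_d$.

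**Step 4. The pair $(r,\varepsilon)$ is a coreflection, and every free functor inverts $\varepsilon$.**

Let $H:D\to K$ be free. By (F1), $[H\varepsilon]$ is an identity. By (F3), there is $\delta^H:H\Rightarrow Hr$ with

$$H\varepsilon\circ\delta^H=\mathrm{id}_H.\tag{6}$$

Put $\delta=\delta^r$, so that $r\varepsilon\circ\delta=\mathrm{id}$. Naturality gives $\varepsilon\circ\varepsilon r\circ\delta=\varepsilon\circ r\varepsilon\circ\delta=\varepsilon$. Applying $[-]$ and (F3), we get $\varepsilon r\circ\delta=\mathrm{id}$ as well.

By Step 3, $\varepsilon_d$ factors through some $d_0\in D_0$. So $\mathrm{id}_{rd}=r(\varepsilon_d)\delta_d$ factors through $rd_0=d_0$, and $rd$ is a retract of $d_0$. The arrow $\varepsilon_{rd}$ is then a retract of $\varepsilon_{d_0}=\mathrm{id}$, so it is invertible. Consequently

$$r\varepsilon=\varepsilon r=\delta^{-1}.$$

It follows that, for $z\in D_0$, composition with $\varepsilon_d$ is a bijection

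$$D(z,rd)\cong D(z,d),\tag{7}$$

natural in $d$, with inverse $\psi\mapsto r\psi$.

For any free $H$, naturality of $\delta^H$ and (6) now give

$$\delta^H_d\circ H(\varepsilon_d)=H(r\varepsilon_d)\circ\delta^H_{rd}=H(\varepsilon_{rd})\circ\delta^H_{rd}=\mathrm{id}.$$

Together with (6), this shows that $H\varepsilon$ is invertible.

**Step 5. The functor $f$ is a Street fibration.**

Let $d=(b:x\to fy,\ y)$ be an object of $D$. Write $rd=(i:x\to fy',\ y')$, and let $\kappa:y'\to y$ underlie $\varepsilon_d$. Then $f(\kappa)i=b$. By Step 4, the object $i\in L$ is a retract of the initial object $o$. So it is initial, which means that $i$ is invertible.

To show that $\kappa$ is cartesian, take $z\in Y$ and $g:fz\to fy'$. Put $x_0=fz$ and $a=i^{-1}g:x_0\to x$. Let $r_0$ be the functor of Step 2 for $x_0$. Precomposition with $a$ gives functors $x{\downarrow}X\to x_0{\downarrow}X$ and $x{\downarrow}f\to x_0{\downarrow}f$, both written $a^*$.

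The transpose of $r_0a^*$ is $\widehat r_0a^*$, so $r_0a^*$ is free. By Step 4, $r_0(a^*\varepsilon_d)$ is invertible. Apply (7) at $x_0$ to the object $(\mathrm{id},z)$. It says that composition with $\kappa$ is a bijection from arrows $z\to y'$ over $g$ to arrows $z\to y$ over $f(\kappa)g$. So $\kappa$ is cartesian.

**Step 6. The functor $f$ is Conduché.**

Let $\varphi:y_0\to y$ lie over $ba$. Choose $\kappa:y'\to y$ and $i$ for $b$ as in Step 5. Choose $m,q$ for $i$ as in (R). Let $\gamma$ be the unique arrow over $ia$ with $\kappa\gamma=\varphi$. Then $(m\gamma,\kappa q)$ is a factorisation of $\varphi$ over $(a,b)$.

Given another factorisation $(\alpha,\beta)$, write $\beta=\kappa\beta'$ with $\beta'$ over $i$. Uniqueness gives $\beta'\alpha=\gamma$. So the vertical arrow $m\beta'$ is a morphism from $(\alpha,\beta)$ to $(m\gamma,\kappa q)$. The category of factorisations is therefore connected. ∎

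## 5. Proof of Theorem B

**Part (I).** Necessity is Proposition 6. For sufficiency, let $f$ be a Conduché functor and a Street fibration, and let $A\to Y$ be an opfibration. The pushforward $Q=\Pi_fA$ exists in $\mathrm{Cat}/X$, but it need not be an opfibration. We construct its coreflection into $\mathsf{Op}(X)$.

Let $\widetilde Y$ have objects $(x,\ i:x\cong fy,\ y)$, with arrows those of $Y$. Define $\widetilde f:\widetilde Y\to X$ by sending such an object to $x$ and an arrow $\varphi$ to $i'^{-1}f(\varphi)i$. The Street condition makes $\widetilde f$ a Grothendieck fibration.

The category $Y$ embeds fully in $\widetilde Y$ over $X$. Property (R) holds because $f$ is Conduché. So every object of $\widetilde Y_x$ is a retract, within that fibre, of an object of $Y_x$.

Let $\widetilde A$ be the pullback of $A$ along the projection $\widetilde Y\to Y$. By Lemma 5, $\widetilde Q=\Pi_{\widetilde f}\widetilde A$ is an opfibration over $X$. Restriction of sections gives a functor $\widetilde Q\to Q$ over $X$.

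This functor is fully faithful. An arrow $s\to t$ of $\widetilde Q$ over $u:x\to x'$ is a natural section of the map

$$\{\text{arrows }sy\to ty'\text{ over }u\}\longrightarrow\{\text{arrows }y\to y'\text{ over }u\}$$

between set-valued functors on $\widetilde Y_x^{\mathrm{op}}\times\widetilde Y_{x'}$. Restricting such functors to $Y_x^{\mathrm{op}}\times Y_{x'}$ is fully faithful, since every object is a retract of one in this full subcategory.

Let $P\subseteq Q$ be the full image. The functor $\widetilde Q\to P$ is fully faithful, surjective on objects and over $X$. Hence $P\to X$ is an opfibration.

Now let $E\to X$ be an opfibration and $k:E\to Q$ a functor over $X$. Any $e\in E_x$ extends to a section $x{\downarrow}X\to E$. So the section $k(e):Y_x\to A$ extends over $x{\downarrow}f$, and in particular over its full subcategory $\widetilde Y_x$. Thus $k(e)\in P$. We obtain natural bijections

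$$\mathrm{Hom}_X(E,P)=\mathrm{Hom}_X(E,Q)\cong\mathrm{Hom}_Y(f^*E,A),$$

which give the right adjoint.

**Part (II).** Lemma 5 and Corollary 3 give (d)⇒(a). The implication (a)⇒(b) is trivial, and Proposition 6 gives (c)⇒(d).

For (b)⇒(c), we must show that $f$ is an isofibration. Let $i:x\to fy$ be invertible. View it as a functor $\mathbb I\to X$ from the free-standing isomorphism.

By (3), the opfibration $f_*(Y\times Y_x)$ represents $\Pi_f(Y\times Y_x)$ on all of $\mathrm{Cat}/X$. Opfibrations lift isomorphisms, so $i$ lifts to an isomorphism starting at the object $\mathrm{id}_{Y_x}$. This lift is a functor $\rho:\mathbb I\times_XY\to Y_x$ that is the identity on the first fibre.

Take $m:y\to\bar y$ and $q:\bar y\to y$ as in (R). View them in $\mathbb I\times_XY$, with $\bar y$ in the first fibre and $y$ in the second. Then $\rho(m)\rho(q)=mq$ and $\rho(q)\rho(m)=\mathrm{id}$. Hence $q\,\rho(m):\rho y\to y$ is an isomorphism over $i$, with inverse $\rho(q)\,m$. ∎

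The implications (a)⇒(b)⇒(c)⇒(d) hold, with the same proof, for every class $\mathcal R$ allowed in §4.

**Example 7.** The isofibration hypothesis in (c) cannot be dropped. Let $Y$ be the full subcategory of Set on two distinct two-element sets $S,S'$ and a singleton. Map it to $\mathbb I$ by sending $S$ to $0$ and the other objects to $1$.

Every functor to a groupoid is a Street fibration. Every object of $Y$ is a retract of both $S$ and $S'$, so (R) holds, and the argument of Step 6 shows that the functor is Conduché. Thus $f_*$ exists. But the singleton is not isomorphic to $S$, so $f$ is not an isofibration and BC fails.

## 6. Proof of Theorem C

We first unpack BC structures for $\mathcal O$. For $x:c\to X$, the presheaf $Y_x$ is represented by a category, and evaluation gives an equivalence $\mathcal O[Y_x]\simeq\mathcal O(Y_x)$. The bijections $\lambda$, applied at all $c'\to c$, identify the functor underlying $\Pi(x,A)$ with $\Pi_{f_x}A$, naturally in $(x,A)$.

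The comprehension functor of $\mathcal O$ is faithful. So an isomorphism class of BC structures amounts to representability of all the $\Pi_{f_x}A$, together with a splitting of each, subject to two conditions:

- **(S1)** the splittings are stable under base change;
- **(S2)** $\Pi_{f_x}h$ preserves splittings whenever $h$ does.

A splitting of $f$ gives such data by Lemma 5. Both conditions follow from the characterisation $(*)$.

**Recovering lifts for $f$.** Conversely, suppose such data are given, and fix an arrow $u:x\to x'$ of $X$. Let

$$F_u=Y_x{\downarrow}Y_u\longrightarrow Y_u$$

be the free split opfibration on the inclusion of the first fibre. Its objects are pairs $(y_0,\ \varphi:y_0\to y)$. Its chosen lifts are the arrows whose first component is an identity. It has the section $\eta(y_0)=(y_0,\mathrm{id})$ over $Y_x$.

For a split opfibration $A\to Y_u$ and a section $s$ over $Y_x$, there is a unique splitting-preserving functor $s^\sharp:F_u\to A$ over $Y_u$ with $s^\sharp\eta=s$. It is given by $s^\sharp(y_0,\varphi)=\varphi_!s(y_0)$.

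Let $\sigma_u$ be the chosen lift of $0\to1$ at $\eta$ in $\Pi_{f_u}F_u$. As a section over $Y_u$, it has the form $y\mapsto(r_uy,\varepsilon_y)$. Here $r_u:Y_u\to Y_x$ is a retraction, and $\varepsilon:r_u\Rightarrow\mathrm{id}$ is the identity on $Y_x$.

The arrows $(r_u\varepsilon_y,\mathrm{id}_y)$ form a natural endomorphism of this section that is the identity over $Y_x$. So they give a vertical endomorphism $e$ of the target of $\sigma_u$ with $e\sigma_u=\sigma_u$. Since $\sigma_u$ is opcartesian, $e=\mathrm{id}$. Thus $r_u\varepsilon=\mathrm{id}$.

Put $\bar u_y=\varepsilon_y$ for $y\in Y_{x'}$. By naturality, every $\varphi:y_0\to y$ over $u$ equals $\bar u_y\,r_u(\varphi)$. Also $r_u(\bar u_yk)=k$ for vertical $k$. So every such $\varphi$ factors uniquely as a vertical arrow followed by $\bar u_y$, and

$$\varphi=\bar u_y\iff r_u(\varphi)\text{ is an identity}.\tag{8}$$

In particular, $\sigma_u(\bar u_y)$ is a chosen lift in $F_u$.

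**These lifts form a splitting.** By (S2), the chosen lift at any $s$ in any $\Pi_{f_u}A$ is $s^\sharp\sigma_u$. For a constant family with fibre $K$, this is the functor $s\,r_u:Y_u\to K$.

Apply this to $\Pi_f(Y\times Y_x)$ at $s=\mathrm{id}_{Y_x}$, using (S1). The chosen lift of $\mathrm{id}_x$ is an identity. So $r_{\mathrm{id}_x}$ is the projection $[1]\times Y_x\to Y_x$, and (8) gives $(\overline{\mathrm{id}_x})_y=\mathrm{id}_y$.

For $v:x'\to x''$, the chosen lift $r_{vu}$ is the composite of the chosen lifts $r_u$ and $r_ur_v$. By (4),

$$r_{vu}(\bar v_y\,\bar u_{r_vy})=r_ur_v(\bar v_y)\circ r_u(\bar u_{r_vy})=\mathrm{id}.$$

By (8), $\bar v_y\,\bar u_{r_vy}=(\overline{vu})_y$.

Hence the arrows $z\to r_vy$ over $u$ and the arrows $z\to y$ over $vu$ both correspond to vertical arrows $z\to r_ur_vy$, compatibly with composition with $\bar v_y$. So $\bar v_y$ is cartesian, and we have a splitting of $f$.

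**The constructions are inverse.** Each $s^\sharp\sigma_u$ satisfies $(*)$ for the recovered splitting. By (S1), every chosen lift in every $\Pi_{f_x}A$ is of this form. Uniqueness in Lemma 5 shows that the recovered splitting induces the original data.

Conversely, start from a splitting of $f$. Then $(*)$ gives $\sigma_u(y)=(u^*y,\bar u_y)$, so we recover that splitting.

**Morphisms.** Let $g:Y\to Y'$ be a functor over $X$ between split fibrations $f$ and $f'$. If $g$ preserves splittings, then each restriction functor $\Pi_{f'_x}A\to\Pi_{f_x}g^*A$ preserves $(*)$, and hence preserves splittings.

Conversely, suppose all these restriction functors preserve splittings. Take $A=F'_u$ over $Y'_u$. Then the restriction of $\sigma'_u$ along $g$ satisfies $(*)$, so $r'_u(g\bar u_y)$ is an identity. By (8), $g\bar u_y=\bar u'_{gy}$. ∎

**Remark 8.** One might try to extend Hua's theorem by asking for right adjoints between the non-full fibres, satisfying BC at every pullback. That condition is not equivalent to a lifting of $\Pi_f$.

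To see this, note that $\mathcal O(X)\simeq[X,\mathrm{Cat}]$, so those right adjoints are right Kan extensions. Along a fibration they are computed by limits over the fibres, so they satisfy BC at every pullback. But the fibration $B(\mathbb Z/4)\to B(\mathbb Z/2)$ has no splitting. By Theorems A and C, its pushforward has no lifting. This is why Definition 2 is phrased in terms of sections.

## References

- [AW] M. Anel and J. Weinberger, *Smooth and proper maps with respect to a fibration*, arXiv:2402.00331.
- [Aw] S. Awodey, *Natural models of homotopy type theory*, arXiv:1406.3219.
- [C] F. Conduché, *Au sujet de l'existence d'adjoints à droite aux foncteurs «image réciproque» dans la catégorie des catégories*, C. R. Acad. Sci. Paris 275 (1972).
- [CE] G. Coraglia and J. Emmenegger, *Categorical models of subtyping*, arXiv:2312.14600.
- [CN] F. Chu and P. R. North, *Directed type theory, with a twist*, arXiv:2602.17480.
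- [G] J. Giraud, *Méthode de la descente*, Mém. Soc. Math. France 2 (1964).
- [GS] N. Gambino and C. Sattler, *The Frobenius condition, right properness, and uniform fibrations*, arXiv:1510.00669.
- [H] J. Hua, *Internal Algebraic Type Theory*, PhD thesis, Carnegie Mellon University; arXiv, August 2026.
- [J] B. Jacobs, *Comprehension categories and the semantics of type dependency*, Theoret. Comput. Sci. 107 (1993).
- [L] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [S1] T. Streicher, *Semantics of Type Theory*, Birkhäuser, 1991.
- [S2] T. Streicher, *Fibered categories à la Jean Bénabou*, arXiv:1801.02927.
- [WB] W. van Woerkom and B. van den Berg, *The Frobenius equivalence and Beck–Chevalley condition for algebraic weak factorisation systems*, arXiv:2404.15443.
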